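\documentclass[11pt]{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\UU}{\mathsf{U}_\lambda}
\newcommand{\X}{\mathbf{X}}
\DeclareMathOperator{\Gl}{GL}
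\DeclareMathOperator{\Sl}{SL}
\DeclareMathOperator{\PGl}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Sing}{SS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title{The orbit method for branching problems of finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be an arbitrary connected algebraic subgroup of a reductive group $G$. We study, in large characteristic, the irreducible characters of $G(\F_q)$ which have an $H(\F_q)$-fixed vector. We prove that the wave front orbit of such a character contains an $H$-stable conic Lagrangian subvariety, and that for special unipotent characters this condition is also sufficient. For a Richardson orbit $O$, hence for every nilpotent orbit of $\Gl_n$, the condition says that $O$ meets $\h^\perp$. We then prove that the multiplicity attached to a Richardson orbit grows like
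$$q^{\dim (O\cap\h^\perp)-\frac12\dim O}.$$
For the diagonal subgroup, this ties the structure coefficients of the character ring to the additive Deligne--Simpson problem, in every Lie type and with no genericity assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

The character table of a finite reductive group $G(\F_q)$ says little about whether a given structure coefficient $\langle\chi_1\otimes\cdots\otimes\chi_k,1\rangle$ vanishes. Letellier and Scognamiglio \cite{LS} single out this problem, a relative of the Kronecker problem for symmetric groups, as a motivation for comparing character rings with moduli of local systems.

For $G=\Gl_n$ and generic tuples of characters, Hausel, Letellier and Rodriguez-Villegas \cite{HLV} and Letellier \cite{Le1} expressed these coefficients through the equation $\xi_1+\cdots+\xi_k=0$ in closures of adjoint orbits. In \cite{LS} the generic coefficients are computed for character-sheaves on $\Sl_n$ and compared with $\PGl_n$-character stacks. The authors point out that for other groups it is not clear how to pass from the group to its Lie algebra. In the non-generic case, Letellier \cite{Le2} gave a non-vanishing criterion for unipotent characters of $\Gl_n(\F_q)$ which involves Kronecker coefficients, and Scognamiglio \cite{Sc} treated split semisimple characters. See also \cite{LRV} for powers of the Steinberg character and \cite{Nam} for Deligne--Lusztig characters of other groups.

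In this paper we show that, for unipotent characters, the passage to the Lie algebra can be made for every reductive group. Moreover it can be made for every branching problem, the tensor product being the case of a diagonal subgroup.

\bigskip

We now describe our results. Let $G$ be a connected reductive group over $\C$ and let $H$ be a closed connected subgroup. We do not assume that $H$ is reductive or spherical. Let $\h^\perp\subset\g^*$ be the annihilator of its Lie algebra. We choose a finitely generated subring $R\subset\C$ over which $G$ is split and $H$ is smooth with connected fibres. Each ring homomorphism $R\to\F_q$ gives finite groups $H(\F_q)\subset G(\F_q)$. As in \cite{LS}, our statements hold for \emph{$R$ large enough}: after enlarging $R$, they hold for every homomorphism $R\to\F_q$. Implied constants do not depend on this homomorphism.

For a character $\chi$ of $G(\F_q)$ we put
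$$m(\chi):=\langle\chi,1\rangle_{H(\F_q)},$$
and we say that $\chi$ is \emph{distinguished} if $m(\chi)\neq0$.

\subsection{Wave front orbits of distinguished characters}

Each irreducible character $\chi$ has a \emph{wave front orbit} $\WF(\chi)$, which is a nilpotent orbit in $\g^*$ (see \S\ref{cells}). In the other direction, a nilpotent orbit $O$ has a Springer representation $\rho_O$, normalized so that $\rho_{\{0\}}$ is trivial. We denote by $\chi_O$ the corresponding unipotent character of the principal series. If $O$ is special then $\WF(\chi_O)=O$.

\begin{definition}
A nilpotent orbit is \emph{relevant} if it contains a non-empty Lagrangian subvariety which is conic and $H$-stable.
\end{definition}

A relevant orbit meets $\h^\perp$, and the converse holds for Richardson orbits (Lemma \ref{meets}).

\begin{theorem}\label{mainA}
Assume that $R$ is large enough.

(i) If an irreducible character $\chi$ of $G(\F_q)$ is distinguished, then $\WF(\chi)$ is relevant.

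(ii) If $O$ is relevant, then $\chi_O$ is distinguished.
\end{theorem}

When $G$ has a factor of type $E_7$ or $E_8$, a few of the labels $\chi_O$ depend on a choice of $\sqrt q$. For these, (ii) is asserted for one of the two choices.

\begin{cor}\label{corA}
For a special orbit $O$ the following are equivalent: some irreducible character with wave front orbit $O$ is distinguished; $\chi_O$ is distinguished; $O$ is relevant. If $O$ is a Richardson orbit, they are also equivalent to $O\cap\h^\perp\neq\emptyset$.
\end{cor}

Thus for $G=\Gl_n$ and any $H$, the wave front orbits of the distinguished characters are exactly the nilpotent orbits which meet $\h^\perp$.

\subsection{Growth of multiplicities}

Let $P$ be a parabolic subgroup with Richardson orbit $O$. Let $\chi_P$ be the sum, with multiplicities, of the constituents of $\mathrm{Ind}_{P(\F_q)}^{G(\F_q)}(1)$ whose wave front orbit is $O$. If $G$ is of type $A$ then $\chi_P=\chi_O$, and every unipotent character is of this form.

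\begin{theorem}\label{mainB}
Assume that $O\cap\h^\perp$ is not empty, and put
$$e:=\dim(O\cap\h^\perp)-\tfrac12\dim O .$$
Then $e\geq0$ and there is a positive integer $\kappa$ such that, for $R$ large enough,
$$m(\chi_P)=\kappa\,q^{e}+O\big(q^{e-1/2}\big).$$
The integer $\kappa$ is at least the number of irreducible components of $O\cap\h^\perp$ of maximal dimension.
\end{theorem}

In particular $m(\chi_P)$ is bounded if and only if $\dim(O\cap\h^\perp)\leq\frac12\dim O$. Notice that the statement involves the orbit itself. Replacing $O$ by its closure would make it false, already for $H=G$.

\subsection{Structure coefficients of the character ring}

For nilpotent orbits $O_1,\dots,O_k$ in $\g^*$, put
$$Z:=\{(\xi_1,\dots,\xi_k)\in O_1\times\cdots\times O_k\mid \xi_1+\cdots+\xi_k=0\}.$$
The above results applied to the diagonal subgroup of $G^k$ give the following.

\begin{cor}\label{tensor}
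Let $G$ be any connected reductive group and let $R$ be large enough.

(i) If $Z=\emptyset$, then $\langle\chi_1\otimes\cdots\otimes\chi_k,1\rangle=0$ for all irreducible characters with $\WF(\chi_i)=O_i$.

(ii) If the $O_i$ are special, then $\langle\chi_{O_1}\otimes\cdots\otimes\chi_{O_k},1\rangle\neq0$ if and only if $Z$ contains a $G$-stable conic Lagrangian subvariety of $\prod_iO_i$. If the $O_i$ are Richardson orbits, this holds if and only if $Z\neq\emptyset$.

(iii) If $O_i$ is the Richardson orbit of $P_i$ and $Z\neq\emptyset$, then $\langle\chi_{P_1}\otimes\cdots\otimes\chi_{P_k},1\rangle$ is asymptotic to $\kappa q^e$, with $\kappa\geq1$ and $e=\dim Z-\frac12\sum_i\dim O_i$.
\end{cor}

For $\Gl_n$, assertion (iii) gives the degree of all the polynomials $U_{\boldsymbol\mu}(t)$ of \cite{Le2}, which was determined there under an inequality on $\boldsymbol\mu$. One may also take a connected reductive subgroup $G'\subset G$, embedded diagonally in $G\times G'$. For Richardson orbits $O$ and $O'$ one finds Kirillov's rule: $\chi_{O'}$ occurs in the restriction of $\chi_O$ if and only if $O'$ lies in the projection of $O$.

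\subsection{Comments on the proofs and on earlier work}

For spherical $H$, bounds on multiplicities over finite fields are due to Aizenbud--Avni \cite{AA} and Shechter \cite{She}. Prasad \cite{Pr} studied when a symmetric space has a distinguished generic representation. Gourevitch and Sayag \cite{GS} proved that $\h^\perp$ meets the open orbit in the annihilator variety of a distinguished module of a real group, for spherical $H$, and they formulated conjectures on the converse and on the $p$-adic case. Theorem \ref{mainA} answers the analogous questions over finite fields for arbitrary $H$. The number $e$ is the complexity considered by Aizenbud and Gourevitch \cite{AG} in their work on finite multiplicities for real groups. To our knowledge it had not been identified with a rate of growth.

We regard $H(\F_q)$-invariant functions on the flag variety as characteristic functions of equivariant sheaves, and we show that the singular support of a sheaf controls the isotypic components of its characteristic function. The use of the Gabber--Joseph inequality in Proposition \ref{ssbound} follows Vogan \cite{Vo}; see also \cite{Lo} and \cite{GS}. Related categorical statements are in \cite{DF}. Theorem \ref{mainA}(ii) rests on the Weyl group action on characteristic cycles \cite{KT}, \cite{Gi}.

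The main difficulty in Theorem \ref{mainB} is that $H$ may have infinitely many orbits on $G/P$. The singular support of the intersection complex of an orbit can reach $O$ although the conormal bundle of the orbit does not, and a large family of such orbits would make $m(\chi_P)$ too large. We exclude this with Gabber's equidimensionality theorem (Proposition \ref{dimlarge}).

Two questions are left open. We do not know whether a special orbit which meets $\h^\perp$ is always relevant, and we do not determine the growth of multiplicities outside the Richardson case.

\subsection{Structure of the paper}

\begin{itemize}
\item In Section 2 we recall what we need on the moment map, cells and associated varieties.
\item In Section 3 we relate singular supports to characteristic functions.
\item In Section 4 we prove Theorem \ref{mainA}.
\item In Section 5 we prove Theorem \ref{mainB}.
\item In Section 6 we work out two examples for symplectic groups.
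\end{itemize}

\section{Preliminaries on sheaves on the flag variety}

We fix a Borel subgroup $B=TU$ defined over $R$, with $T$ split and Weyl group $W$, and we put $\cB=G/B$. Sheaves have coefficients in $\overline{\Q}_\ell$, which we identify with $\C$, and $\ell$ is invertible in $R$. The characteristic function of a complex $A$ with a Weil structure is denoted by $\X_A$, and Verdier duality by $\D$. Singular supports $\Sing(A)$ and all symplectic notions are used over $\C$ only. For a nilpotent orbit $O$ we put $\partial O=\overline O\setminus O$.

\subsection{The moment map}

Let $\cN\subset\g^*$ be the nilpotent cone and let $\mu:T^*\cB\to\cN$ be the moment map. For a nilpotent orbit $O$ we have $\mu^{-1}(O)=G\times^B(O\cap\mathfrak b^\perp)$, and $O\cap\mathfrak b^\perp$ is Lagrangian in $O$ \cite[Theorem 3.3.7]{CG}. Hence the fibres of $\mu$ over $O$ have pure dimension $\dim\cB-\frac12\dim O$. Moreover the symplectic form of $T^*\cB$ restricts on $\mu^{-1}(O)$ to the pull-back of that of $O$. Indeed the two forms agree when one argument comes from $\g$, and both vanish on $O\cap\mathfrak b^\perp$.

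For a smooth variety $S$ we put $\mu_S=\mathrm{id}\times\mu:T^*S\times T^*\cB\to T^*S\times\cN$.

\begin{lemma}\label{isotropic}
Let $\Lambda\subset T^*S\times T^*\cB$ be a closed irreducible Lagrangian subvariety. Then $\mu_S(\Lambda)\cap(T^*S\times O)$ is isotropic in $T^*S\times O$. It is Lagrangian if the general point of $\Lambda$ lies over $O$.
\end{lemma}

\begin{proof}
The part of $\Lambda$ lying over $O$ is isotropic, being a subvariety of $\Lambda$. So is its image, by generic smoothness. In the second case the image has dimension at least $\dim\Lambda-(\dim\cB-\frac12\dim O)=\dim S+\frac12\dim O$.
\end{proof}

If $O$ is the Richardson orbit of $P$, the moment map $\mu_P:T^*(G/P)\to\overline O$ restricts to a finite symplectic covering $\mu_P^{-1}(O)\to O$, whose source is open in $T^*(G/P)$.

\begin{lemma}\label{meets}
A relevant orbit meets $\h^\perp$. A Richardson orbit which meets $\h^\perp$ is relevant.
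\end{lemma}

\begin{proof}
Let $\xi$ be a smooth point of an $H$-stable conic Lagrangian subvariety of $O$, and let $x\in\h$. The vectors $\xi$ and $x\cdot\xi$ are tangent to this subvariety, and their symplectic product is $\pm\xi(x)$. Thus $\xi\in\h^\perp$.

Conversely, a point of $\mu_P^{-1}(O\cap\h^\perp)$ lies on the conormal bundle $\Lambda$ of an $H$-orbit in $G/P$. Then $\mu_P(\overline\Lambda)\cap O$ is Lagrangian, conic and $H$-stable.
\end{proof}

\subsection{Cells and wave front orbits}\label{cells}

In this subsection the base field is $\C$ or $\overline\F_q$. Let $\theta$ be a Kummer local system on $T$ of order prime to $q$; these are the same over both fields. Let $W_\theta$ be its stabilizer. Whenever $\theta\neq1$ we assume that the centre of $G$ is connected, so that $W_\theta$ is a reflection group.

A \emph{$\theta$-twisted complex} on $\cB$ is a $(T,\theta)$-equivariant constructible complex on $G/U$. Locally it is a complex on $\cB$, and over $\C$ it has a singular support in $T^*\cB$. If $A$ is $\theta$-twisted and $Q$ is $\theta^{-1}$-twisted, we put
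$$\langle Q,A\rangle:=R\Gamma(\cB,Q\otimes A).$$
This complex is dual to $\RHom(A,\D Q)$.

Let $\cO_\theta$ be the category of $\theta$-twisted perverse sheaves which are constructible along the Bruhat cells, with simple objects $L_y$, $y\in W$. It has enough projectives, and its Ext groups are those of the derived category of sheaves \cite[\S\S3.2--3.3]{BGS}. Let $P_x\in\cO_{\theta^{-1}}$ be the projective cover of $\D L_x$. Then
\begin{equation}\label{dual}
\langle P_x,L_y\rangle\text{ is one-dimensional if }x=y,\text{ and is zero otherwise.}
\end{equation}
The $L_y$ with $y\in W_\theta$ generate a direct factor of $\cO_\theta$.

The simple $G$-equivariant $(\theta,\theta^{-1})$-twisted perverse sheaves on $\cB\times\cB$ are the $\IC_w$, $w\in W_\theta$. They act on $\theta$-twisted complexes by convolution, and $\IC_w*L_1$ is a shift of $L_w$. Specialization identifies the Bruhat constructible complexes over $\C$ and over $\overline\F_q$, compatibly with all these structures \cite[\S6.1]{BBD}.

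Lusztig \cite{Lu1} divides the irreducible characters of $G(\F_q)$ into \emph{families}, labelled by pairs $(\theta,\mathbf c)$ with $\mathbf c$ a two-sided cell of $W_\theta$. By truncated induction he attaches to such a pair a nilpotent orbit. In large characteristic it is the wave front orbit, in Kawanaka's sense, of each member of the family \cite[\S11]{Lu2}. We denote it by $O(w)$, for $w\in\mathbf c$. For instance, if $\theta=1$ then $O(1)$ is the regular orbit, which belongs to the Steinberg character, and $O(w_0)=\{0\}$ belongs to the trivial character.

The same truncated induction computes the associated varieties of primitive ideals \cite{BV}, \cite{BB}, \cite{Jo}. This gives
\begin{equation}\label{ssIC}
G\cdot\mu(\Sing L_w)=\overline{O(w)},\qquad \mu\big(\Sing(\IC_w*A)\big)\subset\overline{O(w)}\quad\text{for all }A.
\end{equation}
The inclusion holds because $\Sing(\IC_w)$ lies over $\overline{O(w)}$, and convolution is a non-characteristic tensor product followed by a proper direct image.

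Assume now that $\theta$ is stable under the Frobenius $F$. Characteristic functions of $\theta$-twisted complexes lie in the principal series representation $\V_\theta$ of $G(\F_q)$, realized in functions on $(G/U)(\F_q)$. Its commuting algebra $\cH_\theta$ is the Hecke algebra of $W_\theta$. The operators $C_w$ with kernels $\X_{\IC_w}$ form its Kazhdan--Lusztig basis, up to scalars \cite[Chapter 1]{Lu1}. For a union of nilpotent orbits $Y$, let $\pi_Y\in\cH_\theta$ be the orthogonal projector onto the sum of the constituents of $\V_\theta$ whose wave front orbit is in $Y$. By the description of families in terms of cells, for $Y$ closed we have
\begin{equation}\label{ideal}
\pi_Y\cH_\theta=\bigoplus_{O(w)\subset Y}\C\,C_w .
\end{equation}

\subsection{Associated varieties}\label{assoc}

Choose a regular dominant weight $\lambda$ which corresponds to $\theta$. Let $\UU$ be the associated central quotient of the enveloping algebra $U(\g)$; it has finite global dimension. Let $S$ be a smooth irreducible affine variety. By the Riemann--Hilbert correspondence and Beilinson--Bernstein localization, a simple twisted perverse sheaf $A$ on $S\times\cB$ gives a simple module $M$ over $\mathcal D(S)\otimes\UU$. Its associated variety in $T^*S\times\g^*$ is
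\begin{equation}\label{BBr}
V(M)=\mu_S(\Sing A).
\end{equation}
This is proved in \cite[\S1]{BB} when $S$ is a point, and the argument is the same in general. One inclusion holds because the $\mathcal D$-module is generated by $M$, and the other because $\mu_S$ is proper.

We use the following results.

\begin{theorem}\label{quoted}
(i) If $M$ is a simple $U(\g)$-module with annihilator $I$, then $V(U(\g)/I)$ is the closure of a nilpotent orbit $O$ \textup{\cite{Jo}}, and $\dim V(M)\geq\frac12\dim O$ \textup{(Gabber--Joseph, see \cite[Theorem 9.11]{KL})}.

(ii) If $M$ is a simple module over a positively filtered algebra whose associated graded algebra is the coordinate ring of a smooth irreducible affine variety, then $V(M)$ is equidimensional \textup{(Gabber, see \cite[Appendix IV]{Bj})}.
\end{theorem}

\section{Singular supports and characteristic functions}

In this section $Y$ is a closed $G$-stable subset of $\cN$.

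\subsection{Bounded complexes}

The next definition makes sense both over $\C$ and over $\overline\F_q$.

\begin{definition}
A $\theta$-twisted complex $A$ is \emph{bounded by $Y$} if $\langle gP_x,A\rangle=0$ for all $g\in G$ and all $x\in W_\theta$ such that $O(x)\not\subset Y$.
\end{definition}

\begin{prop}\label{ssbound}
Over $\C$, if $\mu(\Sing A)\subset Y$ then $A$ is bounded by $Y$.
\end{prop}

\begin{proof}
The singular support of $A$ is the union of those of the composition factors of its perverse cohomology sheaves. We may thus assume that $A$ is a simple perverse sheaf. Replacing $A$ by $g^{-1}A$, we may also assume that $g=1$.

Let $M$ be the corresponding $\UU$-module, $I\subset\UU$ its annihilator and $E=\UU/I$. Let $O$ be the orbit of Theorem \ref{quoted}(i). By (\ref{BBr}) and Lemma \ref{isotropic}, the part of $V(M)$ in $\partial O$ has dimension less than $\frac12\dim O$. Hence $V(M)$ meets $O$, and so $\overline O\subset Y$.

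We identify $\cO_\theta$ with the category of finitely generated $\UU$-modules on which $\mathrm{Lie}(U)$ is locally nilpotent, and we put $J=\D P_x$. We must show that $\RHom_{\UU}(M,J)=0$. By adjunction
$$\RHom_{\UU}(M,J)=\RHom_E(M,N),\qquad N:=\RHom_{\UU}(E,J),$$
so it is enough to show that $N=0$.

Since $E$ is a Harish-Chandra bimodule, the functors $E\otimes^L_{\UU}-$ and $\RHom_{\UU}(E,-)$ are convolutions with $G$-equivariant kernels (see \cite{BG}). They therefore preserve bounded complexes with cohomology in $\cO_\theta$. For $y\in W$, the cohomology of $E\otimes^L_{\UU}L_y$ is killed by $I$. Its composition factors thus have associated variety in $Y$, and by (\ref{ssIC}) none of them is $L_x$. From (\ref{dual}) we get
$$\RHom_{\UU}(L_y,N)=\RHom_{\UU}(E\otimes^L_{\UU}L_y,J)=0\qquad\text{for all }y\in W.$$
If $N$ were not zero, its lowest non-zero cohomology module would contain some $L_y$, which is impossible.
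\end{proof}

\begin{prop}\label{function}
Assume that $\theta$ is $F$-stable. If a Weil complex $A$ over $\overline\F_q$ is bounded by $Y$, then $\pi_Y\X_A=\X_A$.
\end{prop}

\begin{proof}
Summation over $\cB(\F_q)$ is a perfect pairing between $\V_{\theta^{-1}}$ and $\V_\theta$. Let $\delta'\in\V_{\theta^{-1}}$ and $\delta\in\V_\theta$ be non-zero functions supported over the base point. The pairing remains perfect on the $B(\F_q)$-eigenspaces $\cH_{\theta^{-1}}\delta'$ and $\cH_\theta\delta$.

For $x\in W_\theta$ we have $F^*P_x\simeq P_x$. Choose a Weil structure and put $p_x=\X_{P_x}\in\cH_{\theta^{-1}}\delta'$. By (\ref{dual}) and the trace formula, the $p_x$ form the basis dual to $(C_y\delta)_{y\in W_\theta}$, up to scalars. By (\ref{ideal}), the $p_x$ with $O(x)\not\subset Y$ span the annihilator of $\pi_Y\cH_\theta\delta$. This annihilator contains ${}^t(1-\pi_Y)\delta'$.

By hypothesis and the trace formula, $\X_A$ is orthogonal to $g\,p_x$ for these $x$ and all $g\in G(\F_q)$. Hence $(1-\pi_Y)\X_A$ is orthogonal to all the $g\delta'$, and so it vanishes.
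\end{proof}

\subsection{From $\C$ to finite fields}

For $s\in G/U$, the map $H\to\cB$, $h\mapsto hsT$, lifts to $G/U$, which trivializes the twist. The direct image with compact support of the constant sheaf is thus an $H$-equivariant $\theta$-twisted complex $K^\theta_s$. If $s$ and $\theta$ are $F$-stable, its characteristic function is the sum of the $H(\F_q)$-translates of a non-zero function supported over $sT$. These functions span $\V_\theta^{H(\F_q)}$.

\begin{lemma}\label{transfer}
Let $(A_s)_{s\in S}$ be one of the following families.

(a) The fibres of a constructible complex on $S\times\cB$ defined over $R$, with $\theta=1$.

(b) The complexes $K_s^\theta$, with $S=G/U$.

\noindent Let $R$ be large enough, independently of $\theta$. If $Q$ is Bruhat constructible and $\langle gQ,A_s\rangle=0$ for all complex points $(g,s)$ of $G\times S$, then the same holds for all $\overline\F_q$-points.
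\end{lemma}

\begin{proof}
Let $\Delta_y$, $y\in W$, be the extensions by zero of the rank one twisted local systems on the Bruhat cells. The $\langle g\Delta_y,A_s\rangle$ are the stalks of constructible complexes on $G\times S$. After enlarging $R$, we can partition $G\times S$ into smooth $R$-schemes on which their cohomology sheaves are lisse.

In case (b) these stalks are the cohomology with compact support of the varieties $\{h\in H\mid g^{-1}hs\in ByU/U\}$, with coefficients in the pull-back of $\theta^{\pm1}$ by a fixed map to $T$. One partition then works for all $\theta$, by the uniform generic base change theorem for tame sheaves \cite[\S4.7]{Ka}, \cite{Or}. Indeed, resolution of singularities reduces the question to the complement of a relative normal crossing divisor, along which all Kummer sheaves are tame.

An $\overline\F_q$-point of a stratum lifts to a point of the same stratum over a strictly henselian discrete valuation ring whose fraction field embeds in $\C$ over $R$. Over this ring, $Q$ is an iterated extension of shifts of the $\Delta_y$. The specialization map is an isomorphism for each $\langle g\Delta_y,A_s\rangle$, hence also for $\langle gQ,A_s\rangle$.
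\end{proof}

\section{Distinguished characters}

\subsection{The principal series}

\begin{prop}\label{principal}
Let $O$ be a nilpotent orbit which is not relevant. If $R$ is large enough, then $\pi_O$ vanishes on $\V_\theta^{H(\F_q)}$ for every $F$-stable $\theta$.
\end{prop}

\begin{proof}
Let $w\in W_\theta$ with $O(w)\subset\overline O$, and let $s$ be a complex point of $G/U$. The singular support of $\IC_w*K_s^\theta$ is Lagrangian, conic and $H$-stable, and it lies over $\overline O$ by (\ref{ssIC}). If it met $\mu^{-1}(O)$, one of its components would lie generically over $O$, and $O$ would be relevant by Lemma \ref{isotropic}. Hence it lies over $\partial O$. By Proposition \ref{ssbound}, the complex $\IC_w*K_s^\theta$ is bounded by $\partial O$.

We have $\langle gP_x,\IC_w*K_s^\theta\rangle=\langle gQ,K_s^\theta\rangle$, where $Q$ is the convolution of $P_x$ with the transpose of $\IC_w$. The complex $Q$ is Bruhat constructible. By Lemma \ref{transfer}, the complexes $\IC_w*K_s^\theta$ are therefore also bounded by $\partial O$ over $\overline\F_q$.

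By Proposition \ref{function}, the operator $(1-\pi_{\partial O})C_w$ kills $\V_\theta^{H(\F_q)}$. By (\ref{ideal}), so does $(1-\pi_{\partial O})\pi_{\overline O}=\pi_O$.
\end{proof}

\subsection{Arbitrary characters}

\begin{proof}[Proof of Theorem \ref{mainA}(i)]
Choose a regular embedding of $G$ in a group $\widetilde G$ with connected centre. An irreducible character of $G(\F_q)$ occurs in the restriction of an irreducible character of $\widetilde G(\F_q)$ with the same wave front orbit. If the former is distinguished, so is the latter. We may thus assume that the centre of $G$ is connected.

Let $\mathcal F$ be a family, labelled by $(\theta,\mathbf c)$, whose wave front orbit $O$ is not relevant. The space of uniform functions has an orthonormal basis of almost characters $R_\rho$, each of which is a combination of the members of a single family \cite{Lu1}. Let $R_\rho$ belong to $\mathcal F$. For a suitable $d\geq1$, the local system $\theta$ is $F^d$-stable, and $R_\rho$ is a scalar multiple of the Shintani descent of a principal series character $\chi^{(d)}$ of $G(\F_{q^d})$ in the family $(\theta,\mathbf c)$ \cite[\S2]{Sho}.

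Since $H$ is connected, the norm map of $G$ restricts to the norm map of $H$. It follows that $\langle R_\rho,1\rangle_{H(\F_q)}$ is a scalar multiple of the trace of $F$ on the space of $H(\F_{q^d})$-fixed vectors of $\chi^{(d)}$. This space is zero by Proposition \ref{principal} applied to $\F_{q^d}$.

The regular character is uniform \cite[\S7]{DL}. Its projection $\sum_{\chi\in\mathcal F}\chi(1)\chi$ is therefore a combination of the $R_\rho$ which belong to $\mathcal F$. We deduce that $\sum_{\chi\in\mathcal F}\chi(1)\,m(\chi)=0$, so no member of $\mathcal F$ is distinguished.
\end{proof}

\subsection{Construction of fixed vectors}

For $x\in\cB$, let $\cB_w(x)$ be the cell of flags in relative position $w$ to $x$. Integration over these cells with respect to the Euler characteristic $\chi_c$ defines an action of $W$ on the constructible functions on $\cB(\C)$. The characteristic cycle map identifies constructible functions with conic Lagrangian cycles in $T^*\cB$. It transforms this action into the Springer action, normalized as in the introduction \cite{KT}, \cite{Gi}, \cite[\S9]{SV}. Recall that the Springer action is defined on the Borel--Moore homology of $\mu^{-1}(Z')$ for every locally closed $Z'\subset\cN$, compatibly with closed and open embeddings.

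\begin{proof}[Proof of Theorem \ref{mainA}(ii)]
Let $L$ be a closed irreducible $H$-stable conic Lagrangian subvariety of $O$, with closure $\overline L$ in $\cN$. Then $\mu^{-1}(L)$ is Lagrangian, and $\overline L$ is the image of its closure. By Lemma \ref{isotropic}, $\overline L$ meets each orbit in an isotropic subset. Hence $\mu^{-1}(\overline L)$ is isotropic.

Its top Borel--Moore homology is thus a $W$-module of $H$-invariant constructible functions. This module surjects onto
$$H_{\rm top}(\mu^{-1}(L))=H_{\rm top}(\mu^{-1}(\xi))^{\pi_1(L^{\rm reg},\xi)},$$
where $\xi$ is a point of the smooth locus $L^{\rm reg}$. The fundamental group acts through the component group of the stabilizer of $\xi$, whose invariants form $\rho:=\rho_O$. Hence $\rho$ occurs in the space of $H$-invariant constructible functions. There are thus an $H$-stable locally closed subset $V\subset\cB$ and a point $x\in\cB(\C)$ such that
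$$n:=\sum_{w\in W}\mathrm{Tr}(w^{-1},\rho)\,\chi_c(V_w)\neq0,\qquad V_w:=V\cap\cB_w(x).$$

Choose a prime $r$ which does not divide the integer $n$. Enlarge $R$ so that $V$ and $x$ are defined over $R$, so that $R$ contains $1/r$ and the $r$-th roots of unity, and so that the cohomology with compact support of each $V_w$ with coefficients in $\Z/r$ is constant over $\mathrm{Spec}\,R$. For every $R\to\F_q$ we then have $q\equiv1$ and, by the trace formula, $|V_w(\F_q)|\equiv\chi_c(V_w)$ modulo $r$.

Let $(T_w)$ be the standard basis of $\cH_1$ and let $\rho_q$ be the deformation of $\rho$. The element
$$z=\sum_wq^{-l(w)}\,\mathrm{Tr}(T_{w^{-1}},\rho_q)\,T_w$$
is a multiple of the projector onto the $\chi_O$-isotypic component of $\V_1$. The traces are integer polynomials in $\sqrt q$, which specialize to those of $\rho$ at $\sqrt q=1$. For a suitable choice of $\sqrt q$ there is a homomorphism $\Z[\sqrt q,1/q]\to\Z/r$ sending $\sqrt q$ to $1$. It sends
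$$(z\,1_{V(\F_q)})(x)=\sum_wq^{-l(w)}\,\mathrm{Tr}(T_{w^{-1}},\rho_q)\,|V_w(\F_q)|$$
to the class of $n$, which is not zero. Thus $z\,1_{V(\F_q)}$ is a non-zero $H(\F_q)$-fixed vector of type $\chi_O$.
\end{proof}

Corollary \ref{corA} follows from Theorem \ref{mainA} and Lemma \ref{meets}.

\section{Growth of multiplicities}

In this section $\theta=1$, $X=G/P$, and $O$ is the Richardson orbit of $P$, so that $\dim X=\frac12\dim O$. We identify functions and perverse sheaves on $X$ with their (shifted) pull-backs to $\cB$. This does not change the image of a singular support in $\cN$.

Let $\V$ be the space of $H(\F_q)$-invariant functions on $X(\F_q)$. If $w_P$ is the longest element of the Weyl group of $P$, then $\V$ lies in the image of $C_{w_P}$ and $O(w_P)=O$. By (\ref{ideal}) we get
\begin{equation}\label{rank}
\pi_O=1-\pi_{\partial O}\ \text{ on }\V,\qquad m(\chi_P)=\dim\pi_O\V .
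\end{equation}

\subsection{Families of orbital sheaves}

An \emph{orbital sheaf} is the intermediate extension of an irreducible $H$-equivariant local system on an $H$-orbit in $X$. By Lang's theorem and triangularity, the characteristic functions of the $F$-stable orbital sheaves form a basis of $\V$.

By Rosenlicht's theorem and noetherian induction, we partition $X$ into finitely many smooth irreducible $H$-stable locally closed subsets $V$. Each has a smooth surjection $V\to S_0$ onto a smooth affine variety, whose fibres are the orbits. At each step of the induction we are free to shrink $S_0$.

We may thus assume that there is a connected finite \'etale Galois covering $S\to S_0$ over which $V$ has a section, and that the stabilizer of this section is smooth with constant component group $\Gamma$. Each element of $\Irr(\Gamma)$ defines an irreducible equivariant local system on
$$V_S:=S\times_{S_0}V\subset S\times X,$$
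and so a simple perverse sheaf $\cA$ on $S\times X$. We may assume that its fibres $A_s$, $s\in S$, are orbital sheaves up to shift.

The orbital sheaves attached to the orbits in $V$ are parametrized by the finite \'etale covering $(S\times\Irr(\Gamma))/\mathrm{Gal}(S/S_0)$ of $S_0$. We call its connected components \emph{orbital families}. For $R$ large enough all of this is defined over $R$ and remains true over $\overline\F_q$, by generic base change.

We say that an orbital family is \emph{large} if $\mu_P(\Sing A_s)$ meets $O$ for a Zariski dense set of complex points $s$. Otherwise we say that it is \emph{small}.

\begin{lemma}\label{dichotomy}
We can choose the partition and $R$ so that, for every orbital sheaf $A$ over $\overline\F_q$, the following holds.

(i) If $A$ is in a small family, it is bounded by $\partial O$.

(ii) If $A$ is in a large family, it is not a constituent of $\IC_w*A$ for any $w$ with $O(w)\subset\partial O$.
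\end{lemma}

\begin{proof}
For a small family, shrink $S_0$ so that $\mu_P(\Sing A_s)\subset\partial O$ for all complex $s$. Then apply Proposition \ref{ssbound} and Lemma \ref{transfer}.

The complexes $\IC_w*A_s$ are semisimple by the decomposition theorem. By generic base change, the dimension of $\Hom(A_s,{}^p\mathcal H^i(\IC_w*A_s))$ is constant on a dense open subset of the model of $S$ over $R$. For a large family and $O(w)\subset\partial O$, it vanishes on a dense set of complex points by (\ref{ssIC}). So it vanishes on this open subset.
\end{proof}

\subsection{The dimension of large families}

Let $e$ be as in Theorem \ref{mainB}, and let $c\geq1$ be the number of components of $O\cap\h^\perp$ of maximal dimension. The variety $\mu_P^{-1}(O\cap\h^\perp)$ has dimension $\dim X+e$, and it has at least $c$ components of this dimension.

\begin{prop}\label{dimlarge}
Every large family has dimension at most $e$, and at least $c$ of them have dimension $e$.
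\end{prop}

\begin{proof}
Let $\cA$ be the sheaf on $S\times X$ attached to a large family. For general $s$, the subvariety $\{s\}\times X$ is non-characteristic for $\cA$, so $\Sing(A_s)$ lies in the projection of $\Sing(\cA)$. Hence
$$\Omega:=(\mathrm{id}\times\mu_P)(\Sing\cA)\subset T^*S\times\overline O$$
meets $T^*S\times O$. By Lemma \ref{isotropic}, the part of $\Omega$ over $O$ has dimension $\dim S+\frac12\dim O$, and the part over $\partial O$ has smaller dimension. By (\ref{BBr}), $\Omega$ is the associated variety of a simple module over $\mathcal D(S)\otimes U(\g)$. It is therefore equidimensional by Theorem \ref{quoted}(ii). We conclude that the part of $\Omega$ over $O$ is dense in $\Omega$.

On the other hand, $\Sing(\cA)$ contains the conormal bundle of $V_S$. As $V_S\to X$ is unramified, this conormal bundle surjects onto $T^*S$. So does $\Omega$. It follows that $\Sing(\cA)$ has a component $\Lambda$ which lies generically over $O$ and dominates $T^*S$.

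If a Lagrangian subspace of a sum $E_1\oplus E_2$ of symplectic spaces surjects onto $E_1$, then it meets $E_1$ trivially. Apply this to a general tangent space of $\Lambda$. We find that the projection $\Lambda\to T^*X$ is generically finite. Since $\cA$ is $H$-equivariant, it sends the general point of $\Lambda$ into $\mu_P^{-1}(O\cap\h^\perp)$. Therefore
$$\dim S+\dim X=\dim\Lambda\leq\dim X+e .$$

For the second assertion, $\mu_P^{-1}(\h^\perp)$ is the disjoint union, over the pieces $V$, of the vector bundles $N_V\to V$ of covectors conormal to the orbits. We have $\dim N_V=\dim X+\dim S_0$. As $\mu_P^{-1}(O)$ is open, its intersection with $N_V$ is empty or dense in $N_V$. There are thus at least $c$ pieces with $\dim S_0=e$ for which this intersection is dense. For each of them, the family given by the constant local systems is large.
\end{proof}

In particular $e\geq0$. Let $\kappa\geq c$ be the number of large families of dimension $e$. Let $\mathcal L$ be the set of $F$-stable orbital sheaves which belong to large families. By the Lang--Weil estimate,
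\begin{equation}\label{count}
|\mathcal L|=\kappa\,q^e+O(q^{e-1/2}).
\end{equation}

\subsection{Proof of Theorem \ref{mainB}}

By (\ref{count}) it is enough to prove that
\begin{equation}\label{sandwich}
\big(1-O(q^{-1/2})\big)\,|\mathcal L|\ \leq\ m(\chi_P)\ \leq\ |\mathcal L| .
\end{equation}
If $A$ is in a small family, then $\pi_O\X_A=0$ by Lemma \ref{dichotomy}(i) and Proposition \ref{function}. Hence $\pi_O\V$ is spanned by the $\pi_O\X_A$ with $A\in\mathcal L$. This gives the upper bound.

For the lower bound we use the Hermitian product $(f,f')=\sum_{x\in\cB(\F_q)}f(x)\overline{f'(x)}$. We normalize the $F$-stable simple perverse sheaves which occur so that they are pure of weight $0$. For two such sheaves $A$ and $A'$, the space $H^i(\cB,A\otimes\D A')$ is dual to $\Hom(A,A'[-i])$ and has weights at most $i$. The trace formula gives
\begin{equation}\label{quasi}
(\X_A,\X_{A'})=\delta_{A,A'}+O(q^{-1/2}),
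\end{equation}
where the constant is the sum of the Betti numbers of $A\otimes\D A'$.

We apply (\ref{quasi}) only to orbital sheaves attached to the same orbit, and to constituents of the $\IC_w*A$ for a single orbital sheaf $A$. There are finitely many orbital families. So by constructibility the Betti numbers, and the number of constituents, are bounded independently of $q$ and $A$.

Let $A\in\mathcal L$. By (\ref{ideal}), $\pi_{\partial O}\X_A$ is a combination of the $\X_{A'}$, where $A'$ runs over the $F$-stable simple constituents of the $\IC_w*A$ with $O(w)\subset\partial O$. By Lemma \ref{dichotomy}(ii), none of these is isomorphic to $A$. So (\ref{quasi}) gives
$$\|\pi_{\partial O}\X_A\|^2=(\pi_{\partial O}\X_A,\X_A)=O(q^{-1/2})\,\|\pi_{\partial O}\X_A\| .$$
By (\ref{rank}) we deduce that $\|\pi_O\X_A\|=1+O(q^{-1/2})$.

Let $f_A$ be the function which equals $\X_A$ over the orbit defining $A$, and is zero elsewhere. Outside this orbit, the cohomology sheaf $\mathcal H^{-i}(A)$ has weights at most $-i$ and support of dimension at most $i-1$. Hence $\|\X_A-f_A\|=O(q^{-1/2})$, and so $\|\pi_Of_A\|=1+O(q^{-1/2})$.

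Functions $f_A$ attached to different orbits have disjoint supports. The Gram matrix of $(f_A)_{A\in\mathcal L}$ is therefore block diagonal. Its blocks have bounded size and equal $\mathrm{Id}+O(q^{-1/2})$, so its operator norm is $1+O(q^{-1/2})$. Taking an orthonormal basis $(u_j)$ of $\pi_O\V$, we get
$$\big(1-O(q^{-1/2})\big)|\mathcal L|\leq\sum_{A\in\mathcal L}\|\pi_Of_A\|^2=\sum_j\sum_{A\in\mathcal L}|(u_j,f_A)|^2\leq\big(1+O(q^{-1/2})\big)\,m(\chi_P).$$
This proves (\ref{sandwich}) and Theorem \ref{mainB}. \qed

\section{The case of symplectic groups: two examples}

\subsection{An orbit which meets $\h^\perp$ and is not relevant}

Let $G=\Sp(E\oplus E')$ and $H=\Sp(E)$, where $E$ and $E'$ are symplectic planes. We identify $\g^*$ with the symmetric square of $E\oplus E'$. The minimal orbit $O$ consists of the non-zero squares, and
$$O\cap\h^\perp=\{v^2\mid v\in E'\setminus\{0\}\}.$$
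This is a symplectic surface in the four-dimensional variety $O$. By the proof of Lemma \ref{meets}, an $H$-stable conic Lagrangian subvariety would lie in it. So $O$ is not relevant.

By Theorem \ref{mainA}(i), no character with wave front orbit $O$ is distinguished. For the constituents of the Weil representation this can be seen directly. Its restriction to $H(\F_q)$ is a multiple of the Weil representation of $\Sl_2(\F_q)$, which has no fixed vector when $q>3$. Thus the Lagrangian condition in Theorem \ref{mainA}(i) is stronger than the condition of meeting $\h^\perp$. The orbit in this example is not special.

\subsection{A triple tensor product}

Let $G=\Sp_{2n}$ with $n\geq3$, and let $P$ be the stabilizer of a line. The Richardson orbit has Jordan type $(2^2,1^{2n-4})$, and the permutation character on lines is $1+\chi_P$. The group $G$ has finitely many orbits on triples of lines, so $e=0$ in Corollary \ref{tensor}(iii) for $k=3$.

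For odd $q$, Witt's theorem shows that $G(\F_q)$ has $3$ orbits on pairs of lines and $19$ orbits on triples. Among the latter, $9$ consist of independent lines, $3$ of distinct coplanar lines, and $7$ have a repeated line. Hence
$$\langle\chi_P\otimes\chi_P\otimes\chi_P,1\rangle=19-3\cdot3+3\cdot1-1=12 .$$

On the geometric side there are $19$ orbital sheaves on $(G/P)^3$. Seven of them are pulled back from a product of two factors, and so are small. The other twelve are large, and $\kappa=12$. One of the twelve comes from the non-trivial local system on the open orbit. The conormal bundle of that orbit is the zero section, so the singular support of this sheaf reaches the Richardson orbit only along the boundary. This is the phenomenon controlled by Proposition \ref{dimlarge}.

\end{document}
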